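\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Pr}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\def\R{\mathbb{R}} \def\S{\mathbb{S}}
\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cE{\mathcal{E}}
\def\cK{\mathcal{K}} \def\cS{\mathcal{S}} \def\TT{\mathcal{T}}
\def\Cp{\mathscr{C}_p}
\def\va{\bm{a}} \def\vb{\bm{b}} \def\vg{\bm{g}} \def\vh{\bm{h}}
\def\vu{\bm{u}} \def\vv{\bm{v}} \def\vw{\bm{w}} \def\vx{\bm{x}}
\def\vy{\bm{y}} \def\vz{\bm{z}} \def\vzero{\bm{0}}
\def\mG{\bm{G}} \def\mM{\bm{M}} \def\mPhi{\bm{\Phi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Phase Transitions in Recovery from Corrupted Gaussian Measurements}
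\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Cui, and Liu located the phase transitions of the penalized and the constrained convex programs that separate a structured signal from structured corruption under Gaussian measurements. We give a short proof of both theorems, with the same hypotheses and thresholds and with probability bounds that are at least as strong. Gordon's lemma is used once, to bound the mean of a minimum over a subset of the unit sphere. Three of the four assertions then follow from Gaussian concentration, with twice the original exponent. The fourth, failure of the penalized program, concerns all spherical slices of a subdifferential simultaneously. We obtain it from the observation that the minimum of a convex function over such a slice is unimodal in the radius. This step also replaces an invalid exchange of minimum and expectation in the original argument.
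\end{abstract}

\section{Introduction}
In corrupted sensing, one observes
\begin{equation}\label{model}
\vy=\mPhi\vx^\star+\sqrt m\,\vv^\star
\end{equation}
for a known matrix $\mPhi\in\R^{m\times n}$, and wishes to find both the signal $\vx^\star\in\R^n$ and the corruption $\vv^\star\in\R^m$. Their structures are encoded by proper convex functions $f$ and $g$, finite at $\vx^\star$ and $\vv^\star$. If one of the two values $g(\vv^\star)$, $f(\vx^\star)$ is known, one can solve the corresponding constrained procedure
\begin{align}
\min_{\vx,\vv}~f(\vx)\quad&\text{s.t.}\quad \vy=\mPhi\vx+\sqrt m\,\vv,\quad g(\vv)\le g(\vv^\star),\label{con1}\\
\min_{\vx,\vv}~g(\vv)\quad&\text{s.t.}\quad \vy=\mPhi\vx+\sqrt m\,\vv,\quad f(\vx)\le f(\vx^\star).\label{con2}
\end{align}
Otherwise one fixes $\lambda>0$ and solves the penalized procedure
\begin{equation}\label{pen}
\min_{\vx,\vv}~f(\vx)+\lambda g(\vv)\quad\text{s.t.}\quad \vy=\mPhi\vx+\sqrt m\,\vv.
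\end{equation}

For random $\mPhi$, each procedure passes abruptly from failure to success as $m$ grows. The main theorem of Sun, Cui, and Liu \cite[Theorem 2]{SCL} locates this transition for \eqref{pen}, and its companion \cite[Theorem 1]{SCL} does so for \eqref{con1} and \eqref{con2}. Their proofs construct and analyze four auxiliary random optimization problems, one for each side of each transition. This prompts the question:
\begin{center}
\emph{Can both transitions be read off from a single inequality?}
\end{center}

\subsection{Model Assumptions and Contributions}
As in \cite{SCL}, the entries of $\mPhi$ are independent standard normal variables and $(\vx^\star,\vv^\star)$ is fixed. A procedure \emph{succeeds} if $(\vx^\star,\vv^\star)$ is its only solution, and \emph{fails} if not. We make two contributions.
\begin{itemize}
\item We derive both theorems from one inequality between expectations (Lemma~\ref{lem:compare}). It is applied only on unit spheres, where its right side is a sum of two separate terms. No coupled auxiliary problem has to be solved, and the joint cone and the max--min exchanges of \cite{SCL} disappear. The success half of the main theorem takes a few lines, uses no duality, and includes uniqueness.
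\item For the failure half, we pass from one sphere to all spheres by an elementary unimodality argument. It needs no net, no continuity estimate in the radius, and no additional hypothesis. The proof in \cite{SCL} has a gap at this point (Remark~\ref{rem:gap}).
\end{itemize}
The comparison of the two thresholds in \cite[Theorem 3]{SCL} is a separate, deterministic statement, which we do not discuss.

\subsection{Related Works}
\subsubsection{Related Works in Compressed Sensing}
The scheme of bounding a mean by Gaussian comparison, and then applying concentration to the random matrix itself, comes from Gordon's work \cite{Gordon85,Gordon88}. Chandrasekaran \emph{et al.} \cite{CRPW} use it for general regularizers, and Amelunxen and Lotz \cite{AL} study the version for two cones. Lemma~\ref{lem:compare} is a routine variant of these estimates. Reaching the other side of a transition by convex duality is an idea of Stojnic \cite{Stojnic}, developed in \cite{TOH,OT}. Amelunxen \emph{et al.} \cite{ALMT} obtain both sides by integral geometry. More recently, Han and Ren \cite{HR} determine, up to unspecified absolute constants, when the Gaussian image of a cone meets another cone, and when that of a convex set contains a given point. Procedure \eqref{pen} leads to the same question for two general convex sets.

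\subsubsection{Related Works in Corrupted Sensing}
McCoy and Tropp \cite{MT} analyze demixing under a random rotation. For Gaussian measurements, Foygel and Mackey \cite{FM} prove the success side of the constrained transition, together with a sufficient condition for \eqref{pen} that is not sharp. Zhang, Liu, and Lei \cite{ZLL} prove the constrained failure side. The penalized threshold is due to \cite{SCL}, and we know of no other argument for it.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the tools. Section~\ref{sec:main} states the results and compares them with \cite{SCL}, and Section~\ref{sec:concl} concludes. The proofs are in the appendices. The proof of the main theorem, in Appendix~\ref{app:pen}, does not depend on Appendix~\ref{app:con}.

\section{Preliminaries}\label{sec:prelim}
We write $\S^{n-1}$ for the Euclidean unit sphere of $\R^n$. The symbols $\gamma$, $\vg$, $\vh$, $\mG$ denote an independent standard Gaussian scalar, two vectors, and a matrix. Lipschitz constants of functions of a matrix refer to the Frobenius norm.

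\subsection{Convex Geometry}
The \emph{subdifferential} $\partial f(\vx)$ consists of all $\va$ with $f(\vx+\vu)\ge f(\vx)+\ip{\va}{\vu}$ for every $\vu$. The \emph{tangent cone} $\TT_f$ consists of all $\vu$ with $f(\vx^\star+r\vu)\le f(\vx^\star)$ for some $r>0$, and $\TT_g$ is defined likewise at $\vv^\star$. The \emph{support function} of a set $\cS$ is $\sigma_{\cS}(\vu)=\sup_{\va\in\cS}\ip{\va}{\vu}$. The \emph{polar} of a cone $\cK$ is $\cK^\circ=\{\vu:\sigma_{\cK}(\vu)\le0\}$.

\subsection{Geometric Measures}
The \emph{Gaussian width}, \emph{Gaussian distance}, and \emph{Gaussian squared distance} of a set $\cS$ are
\[
\omega(\cS)=\E\sigma_{\cS}(\vg),\qquad \zeta(\cS)=\E\dist(\vg,\cS),\qquad \eta^2(\cS)=\E\dist^2(\vg,\cS).
\]

\subsection{Tools from Gaussian Analysis}
The main theorem needs two classical results.

\begin{fact}[{Gordon's lemma \cite[Theorem 1.1]{Gordon85}}]\label{fact:gordon}
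Let $(U_{ij})$ and $(V_{ij})$ be finite centered Gaussian arrays. Suppose that $\E U_{ij}U_{i'j'}\ge\E V_{ij}V_{i'j'}$ for all indices, with equality whenever $i=i'$. Then, for all real $\tau_{ij}$,
\[
\Pr{\min_i\max_j\,(U_{ij}-\tau_{ij})\ge0}\ \ge\ \Pr{\min_i\max_j\,(V_{ij}-\tau_{ij})\ge0}.
\]
\end{fact}

Let $\varphi$ be the standard normal density, let $Q(q)=\Pr{\gamma>q}$, and put
\[
\mu(q)=\E\max\{q+\gamma,0\}=q\,(1-Q(q))+\varphi(q).
\]

\begin{fact}[Gaussian concentration]\label{fact:conc}
Let $F$ be an $L$-Lipschitz function of a standard Gaussian vector.
\begin{itemize}
\item[(a)] If $\E F\ge Lr$ with $r\ge0$, then $\Pr{F\le0}\le e^{-r^2/2}$.
\item[(b)] If $\Pr{F\le0}\ge Q(q)$, then $\E F\le L\mu(q)$.
\end{itemize}
\end{fact}
Part (a) is the usual form \cite[Theorem 5.6]{BLM}. Part (b) is the isoperimetric form \cite{Borell,ST}, namely $\Pr{F>Lr}\le Q(r-q)$, integrated over $r>0$.

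We use Fact~\ref{fact:gordon} only through the following consequence, proved in Appendix~\ref{app:aux}.

\begin{lemma}[Comparison on the unit sphere]\label{lem:compare}
Let $\cS\subset\S^{d-1}$ be nonempty and compact, $\psi:\cS\to\R$ continuous, and $\Psi:\R^l\to\R$ convex and $1$-Lipschitz. Then
$F=\min_{\vu\in\cS}\,[\Psi(\mG\vu)+\psi(\vu)]$
is a $1$-Lipschitz function of $\mG\in\R^{l\times d}$, and
\[
\E F\ \ge\ \E\Psi(\vh)+\E\min_{\vu\in\cS}\,[\ip{\vg}{\vu}+\psi(\vu)].
\]
For $\psi=0$, the last term equals $-\omega(\cS)$.
\end{lemma}

\section{Main Results}\label{sec:main}
For each kind of procedure, we first record deterministic conditions for success and failure and then state the phase transition. Throughout, $\epsilon>0$.

\subsection{Phase Transition of the Constrained Recovery Procedures}
Assume that $\TT_f$ and $\TT_g$ are closed. Assume also that they differ from $\{\vzero\}$, so that the following quantities are defined:
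\[
\omega_f=\omega(\TT_f\cap\S^{n-1}),\qquad \omega_g=\omega(\TT_g\cap\S^{m-1}),\qquad \Cp=\omega_f^2+\omega_g^2 .
\]

\begin{lemma}[Conditions for success and failure]\label{lem:con}
Put
\[
F_1=\min_{\va\in\TT_f\cap\S^{n-1}}\dist(-\mPhi\va,\TT_g),\qquad
F_2=\min_{\vu\in\TT_g^\circ\cap\S^{m-1}}\sigma_{\TT_f\cap\S^{n-1}}(\mPhi^T\vu),
\]
with $F_2=+\infty$ if $\TT_g^\circ=\{\vzero\}$. Procedures \eqref{con1} and \eqref{con2} succeed if $F_1>0$. They fail if $F_2>0$ and $m<\Cp$.
\end{lemma}

\begin{theorem}[Constrained procedures]\label{thm:con}
If $\sqrt m\ge\sqrt{\Cp}+\sqrt2+\epsilon$, then \eqref{con1} and \eqref{con2} succeed with probability at least $1-e^{-\epsilon^2/2}$. If $\sqrt m\le\sqrt{\Cp}-\epsilon$, then they fail with probability at least $1-e^{-\epsilon^2/2}$.
\end{theorem}

\begin{remark}[Relation to existing results]
This is \cite[Theorem 1]{SCL}, where both probabilities are $1-2e^{-\epsilon^2/4}$. The exponent $\epsilon^2/2$ already appears in \cite{FM}, for a slightly different threshold, and in \cite{ZLL}. The failure condition in Lemma~\ref{lem:con} is a form of the polarity argument of \cite{ZLL,OT}.
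\end{remark}

\subsection{Phase Transition of the Penalized Recovery Procedure}
Put
\[
\cA=\frac{\sqrt m}{\lambda}\,\partial f(\vx^\star),\qquad \cB=\partial g(\vv^\star),\qquad
\alpha=\min_{\vb\in\cB}\|\vb\|_2,\qquad \beta=\max_{\vb\in\cB}\|\vb\|_2 .
\]
As in \cite{SCL}, the last two definitions presuppose that $\cB$ is nonempty and bounded. The set $\cA$ may be unbounded.

\begin{lemma}[Conditions for success and failure]\label{lem:pen}
Procedure \eqref{pen} succeeds if $\sigma_{\cA}(\vu)+\sigma_{\cB}(-\mPhi\vu)>0$ for all $\vu\in\S^{n-1}$. It fails if no $\vb\in\cB$ satisfies $\mPhi^T\vb\in\cA$.
\end{lemma}

\begin{theorem}[Penalized procedure]\label{thm:pen}
Suppose that $\vzero\notin\partial g(\vv^\star)$, and let
\[
\Cp(\lambda)=\min_{\alpha\le t\le\beta}\left[2\,\zeta\Big(\frac{\sqrt m}{\lambda t}\partial f(\vx^\star)\Big)+\eta^2\Big(\frac1t\partial g(\vv^\star)\cap\S^{m-1}\Big)-1\right].
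\]
If $m\ge\Cp(\lambda)+\epsilon$, then \eqref{pen} succeeds with probability at least $1-e^{-\epsilon^2/8}$. If $m\le\Cp(\lambda)-\epsilon$, then \eqref{pen} fails with probability at least $1-2e^{-\epsilon^2/16}$.
\end{theorem}

\begin{remark}[Relation to existing results]\label{rem:gap}
This is \cite[Theorem 2]{SCL}, where both probabilities are $1-2e^{-\epsilon^2/16}$. Our proof supplies two steps missing from \cite[Appendix B]{SCL}. First, success is inferred there from the first-order optimality condition, which does not by itself give uniqueness. Second, the failure proof there takes a minimizer $t_4$ of a random function $V(\vg,\vh,t)$ and uses $\E V(\vg,\vh,t_4)\ge\min_t\E V(\vg,\vh,t)$. Since $t_4$ depends on $(\vg,\vh)$, the valid inequality is the opposite one, and it can be strict. For example, $m=n=1$, $\cA=\{1\}$, and $\cB=[1,2]$ give $V=|g_1-1/t|+h_1$.
\end{remark}

\begin{remark}[Related works]
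For the distance to a scaled subdifferential, the cost of exchanging a minimum and an expectation is bounded in \cite[Proposition 1]{FM} under a decomposability assumption, and in \cite[Theorem 4.3]{ALMT} with an error depending on the norm. We instead cut $\cB$ into shells, as in the peeling device of empirical process theory \cite{vdG}, and exploit the shape of a localized optimum as a function of the radius, as Chatterjee \cite{Chatterjee} does with concavity. The particular feature here is that the cuts are placed at quantiles of the norm of a dual certificate. Nine shells then suffice, however large $\beta/\alpha$ is.
\end{remark}

\begin{remark}[Role of the constants]
Fact~\ref{fact:conc}(b) and the calculus estimate in Lemma~\ref{lem:scalar} serve only to reproduce the prefactor $2$. With Fact~\ref{fact:conc}(a) alone, Step 2 of Appendix~\ref{app:pen} holds with $\mu_k=\sqrt{2\log(k/p)}$, and immediately gives failure with probability at least $1-9e^{-\epsilon^2/16}$.
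\end{remark}

\section{Conclusion and Future Directions}\label{sec:concl}
Both phase transitions of \cite{SCL} follow from one comparison on the unit sphere, Gaussian concentration, and unimodality in the radius. The two bounds in Theorem~\ref{thm:pen} have different exponents. It would be interesting to know whether, below the threshold, the probability of success is at most $Ce^{-\epsilon^2/8}$ for an absolute constant $C$.

\appendices
\section{Proofs of Lemma \ref{lem:con} and Theorem \ref{thm:con}}\label{app:con}
This appendix also uses the standard relations collected in Fact~\ref{fact:cone} of Appendix~\ref{app:aux}.

\subsection{Proof of Lemma \ref{lem:con}}
\begin{proof}
Either procedure fails exactly when some $(\vx,\vv)\ne(\vx^\star,\vv^\star)$ satisfies the linear constraint, $f(\vx)\le f(\vx^\star)$, and $g(\vv)\le g(\vv^\star)$. By convexity, this happens exactly when the map $\mM(\va,\vb)=\mPhi\va+\sqrt m\,\vb$ vanishes at a nonzero point of $\cK=\TT_f\times\TT_g$. Such a point has $\va\ne\vzero$ and $-\mPhi\va\in\TT_g$, which forces $F_1=0$.

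Now let $F_2>0$ and $m<\Cp$. If $\cK$ is a subspace, then $\dim\cK\ge\Cp>m$, so $\mM$ vanishes at a nonzero point of $\cK$. Otherwise, pick $\vz\in\cK$ with $-\vz\notin\cK$. Since $F_2>0$, the convex cone $\mM\cK$ has polar $\{\vzero\}$, so it equals $\R^m$. Hence $\mM\vz'=-\mM\vz$ for some $\vz'\in\cK$, and $\vz+\vz'$ is the required nonzero point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:con}}
\begin{proof}
By Lemma~\ref{lem:con} and Fact~\ref{fact:conc}(a), it is enough to show $\E F_1\ge\epsilon$ in the first case and $\E F_2\ge\epsilon$ in the second.

\textbf{Success case:} Fact~\ref{fact:cone} and the squared hypothesis give $\zeta^2(\TT_g)\ge m-\omega_g^2-2\ge(\omega_f+\epsilon)^2$. By Lemma~\ref{lem:compare}, $\E F_1\ge\zeta(\TT_g)-\omega_f\ge\epsilon$.

\textbf{Failure case:} If $\TT_g^\circ=\{\vzero\}$, failure is certain. Otherwise, put $\nu=\omega(\TT_g^\circ\cap\S^{m-1})$, so that $\nu^2\le m-\omega_g^2$ by Fact~\ref{fact:cone}. The hypothesis gives $\omega_f^2\ge(\sqrt m+\epsilon)^2-\omega_g^2\ge(\nu+\epsilon)^2$. By Lemma~\ref{lem:compare}, $\E F_2\ge\omega_f-\nu\ge\epsilon$.
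\end{proof}

\section{Proofs of Lemma \ref{lem:pen} and Theorem \ref{thm:pen}}\label{app:pen}

\subsection{Proof of Lemma \ref{lem:pen}}
\begin{proof}
Parametrize the feasible set by $\vu=\vx-\vx^\star$. The objective, multiplied by $\sqrt m/\lambda$, becomes
\[
J(\vu)=\frac{\sqrt m}{\lambda}f(\vx^\star+\vu)+\sqrt m\,g\big(\vv^\star-\mPhi\vu/\sqrt m\big).
\]
By the definition of subgradients, $J(\vu)-J(\vzero)\ge\sigma_{\cA}(\vu)+\sigma_{\cB}(-\mPhi\vu)$. The right side is positively homogeneous, so the first claim follows. Since $\cB$ is nonempty and bounded, $\vv^\star$ is interior to the domain of $g$, and therefore $\partial J(\vzero)=\cA-\mPhi^T\cB$ \cite[Theorems 23.4, 23.8, 23.9]{Rockafellar}. Success requires $\vzero\in\partial J(\vzero)$, which is the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pen}}
\begin{proof}
If $\cA$ is empty, then $\Cp(\lambda)=\infty$ and failure is certain, so assume that it is not. For $t\in[\alpha,\beta]$, put $\cA_t=t^{-1}\cA$ and $\cB_t=t^{-1}\cB\cap\S^{m-1}$. Here $\alpha>0$, and $\cB_t$ is nonempty because $\cB$ is convex. Expanding the square, as in \cite{SCL}, gives $\eta^2(\cB_t)=m+1-2\omega(\cB_t)$. Thus
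\begin{equation}\label{Delta}
\Cp(\lambda)=m+2\Delta,\qquad \Delta:=\min_{\alpha\le t\le\beta}\,[\zeta(\cA_t)-\omega(\cB_t)].
\end{equation}

\textbf{Success case:} Here $\Delta\le-\epsilon/2$. Take $t$ attaining the minimum in \eqref{Delta} and a nonempty compact set $\cA'\subset\cA_t$. By Lemma~\ref{lem:pen}, the procedure succeeds whenever
\[
F=\min_{\vu\in\S^{n-1}}\,[\sigma_{\cB_t}(-\mPhi\vu)+\sigma_{\cA'}(\vu)]
\]
is positive. Every unit vector $\vu$ satisfies $\ip{\vg}{\vu}+\sigma_{\cA'}(\vu)\ge-\dist(-\vg,\cA')$. Lemma~\ref{lem:compare} therefore gives $\E F\ge\omega(\cB_t)-\zeta(\cA')$. If $\cA$ is bounded, take $\cA'=\cA_t$. Then $\E F\ge\epsilon/2$, and Fact~\ref{fact:conc}(a) bounds the probability of failure by $e^{-\epsilon^2/8}$. If $\cA$ is unbounded, intersect $\cA_t$ with growing balls. Then $\zeta(\cA')\downarrow\zeta(\cA_t)$, and the same bound holds in the limit.

\textbf{Failure case:} Here $\Delta\ge\epsilon/2$.

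\textbf{Step 1: Reduction to a unimodal process.} For $t\in[\alpha,\beta]$, let
\[
X_t=\min\{\dist(\mPhi^T\vb,\cA):\ \vb\in\cB,\ \|\vb\|_2=t\}=t\min_{\vb\in\cB_t}\dist(\mPhi^T\vb,\cA_t).
\]
By Lemma~\ref{lem:compare}, $X_t$ is a $t$-Lipschitz function of $\mPhi$, and
\begin{equation}\label{mean}
\E X_t\ge t\,[\zeta(\cA_t)-\omega(\cB_t)]\ge \Delta\, t.
\end{equation}
The process is unimodal:
\begin{equation}\label{unimodal}
X_t\le\max\{X_r,X_s\}\qquad\text{whenever } r\le t\le s.
\end{equation}
Indeed, the segment joining minimizers for $X_r$ and $X_s$ lies in $\cB$ and contains a point of norm $t$, and $\vb\mapsto\dist(\mPhi^T\vb,\cA)$ is convex. By compactness of $\cB$, the process attains its minimum on every closed subinterval of $[\alpha,\beta]$.

By Lemma~\ref{lem:pen}, success implies the event $\cE=\{\min_tX_t=0\}$. Let $p$ be its probability. We must show that $p\le2e^{-\Delta^2/4}$, and we may assume $p>0$.

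\textbf{Step 2: Cutting the radii at quantiles.} On $\cE$, let $\tau$ be the least norm of a vector $\vb\in\cB$ with $\mPhi^T\vb\in\cA$. Fix $k\ge2$. Let $t_1\le\dots\le t_{k-1}$ be quantiles of orders $1/k,\dots,(k-1)/k$ of the law of $\tau$ given $\cE$, and put $t_0=\alpha$, $t_k=\beta$. These radii are deterministic. For $1\le i\le k$, the variable
\[
Y_i=\min_{t_{i-1}\le t\le t_i}X_t
\]
is $t_i$-Lipschitz in $\mPhi$. It vanishes on $\cE\cap\{t_{i-1}\le\tau\le t_i\}$, which has probability at least $p/k$ (also when $\tau$ has atoms, since the intervals are closed). By Fact~\ref{fact:conc}(b),
\begin{equation}\label{shell}
\E Y_i\le\mu_k t_i,\qquad\text{where }\mu_k:=\mu\big(Q^{-1}(p/k)\big)>0.
\end{equation}
Put $\rho=\Delta/\mu_k$ and $T_j=t_1+\dots+t_j$. We use \eqref{unimodal} twice: once to show that a large $\rho$ makes the radii grow quickly, and once to show that it keeps them close together.

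First, fix $2\le j\le k$, and let the minimum of $X_t$ over $[\alpha,t_j]$ be attained in $[t_{l-1},t_l]$, where $l\le j$. By \eqref{unimodal}, $X_{t_i}\le Y_i$ for $1\le i<l$, and $X_{t_i}\le Y_{i+1}$ for $l\le i<j$. Since $Y_l\ge0$, for every $\mPhi$ we have
\[
X_{t_1}+\dots+X_{t_{j-1}}\le Y_1+\dots+Y_j .
\]
Taking expectations and using \eqref{mean} and \eqref{shell}, we obtain
\begin{equation}\label{grow}
T_j\ge\rho\,T_{j-1},\qquad\text{that is,}\qquad t_j\ge(\rho-1)T_{j-1}.
\end{equation}

Second, if $Y_k=0$, then $X_{t_{k-1}}\le Y_1$ by \eqref{unimodal}. So the $(t_{k-1}+t_1)$-Lipschitz function $X_{t_{k-1}}-Y_1$ is nonpositive with probability at least $p/k$. By \eqref{mean}, \eqref{shell}, and Fact~\ref{fact:conc}(b),
\[
\Delta\,t_{k-1}-\mu_kt_1\le\E\,[X_{t_{k-1}}-Y_1]\le\mu_k(t_{k-1}+t_1),
\]
which says that
\begin{equation}\label{close}
(\rho-1)\,t_{k-1}\le2t_1 .
\end{equation}

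For $k=2$, inequality \eqref{close} reads $\rho\le3$. For $k=9$ we must have $\rho<\sqrt2$, since otherwise \eqref{close} and \eqref{grow} would give
\[
2t_1\ge(\rho-1)t_8\ge(\rho-1)^2T_7\ge(\rho-1)^2\rho^4\,T_3\ge12(\sqrt2-1)^2\,t_1>2t_1 .
\]
We have proved that
\begin{equation}\label{two}
\Delta\le3\mu_2\qquad\text{and}\qquad\Delta\le\sqrt2\,\mu_9 .
\end{equation}

\textbf{Step 3: Conclusion.} Apply Lemma~\ref{lem:scalar} and then \eqref{two}. If $p\le3/5$, part (a) with $Q(q)=p/9$ gives $p\le2e^{-\mu_9^2/2}\le2e^{-\Delta^2/4}$. If $p>3/5$, part (b) with $Q(q)=p/2$ gives $p\le2e^{-9\mu_2^2/4}\le2e^{-\Delta^2/4}$. In both cases $p\le2e^{-\epsilon^2/16}$.
\end{proof}

\section{Auxiliary Lemmas and Facts}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
The function $F$ is a minimum of $1$-Lipschitz functions of $\mG$, so it is $1$-Lipschitz. Suppose first that $\cS=\{\vu_i\}$ is finite and that $\Psi(\vz)=\max_j[\ip{\vz}{\vw_j}+c_j]$ for finitely many $\vw_j$ with $\|\vw_j\|_2\le1$. The arrays $U_{ij}=\ip{\mG\vu_i}{\vw_j}+\gamma$ and $V_{ij}=\ip{\vg}{\vu_i}+\ip{\vh}{\vw_j}$ satisfy
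\[
\E U_{ij}U_{i'j'}-\E V_{ij}V_{i'j'}=\big(1-\ip{\vu_i}{\vu_{i'}}\big)\big(1-\ip{\vw_j}{\vw_{j'}}\big)\ge0,
\]
with equality for $i=i'$. Apply Fact~\ref{fact:gordon} with $\tau_{ij}=r-\psi(\vu_i)-c_j$ for each $r\in\R$. It shows that $F+\gamma$ stochastically dominates $\Psi(\vh)+\min_i[\ip{\vg}{\vu_i}+\psi(\vu_i)]$, and we take expectations.

A general $\Psi$ is an increasing limit of such finite maxima, so monotone convergence gives the claim for finite $\cS$. Finally, let the finite sets increase to a dense subset of $\cS$ and use monotone convergence again.
\end{proof}

\begin{lemma}[Two estimates for the normal tail]\label{lem:scalar}
\leavevmode
\begin{itemize}
\item[(a)] If $Q(q)\le1/15$, then $9Q(q)\le2e^{-\mu(q)^2/2}$.
\item[(b)] If $3/10\le Q(q)\le1/2$, then $Q(q)\le e^{-9\mu(q)^2/4}$.
\end{itemize}
\end{lemma}
\begin{proof}
In both parts $q\ge0$, where $\mu'=1-Q\in[1/2,1]$. Let $H=-(\log Q)'=\varphi/Q$, so that $H(q)=\E[\gamma\mid\gamma>q]\ge q$. Then $\mu=(1-Q)q+QH\le H$. Also $H\le2\mu$, because $H(0)=2\mu(0)$ and $H'=1-\operatorname{Var}(\gamma\mid\gamma>q)\le2\mu'$. Consequently $\log Q+\mu^2/2$ decreases and $\log Q+9\mu^2/4$ increases on $[0,\infty)$.

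It thus suffices to check (a) at $Q(q)=1/15$ and (b) at $Q(q)=3/10$. There the claims read $\mu^2/2\le\log(10/3)$ and $9\mu^2/4\le\log(10/3)$, and $\log(10/3)>1.2$. At the first point, $q<1.51$, so $\mu<1.54$ and $\mu^2/2<1.19$. At the second, $q<0.53$, so $\mu<0.72$ and $9\mu^2/4<1.17$.
\end{proof}

The last fact is needed only for the constrained procedures.

\begin{fact}[{\cite[Propositions 3.1 and 10.2]{ALMT}, \cite[Theorem 3.20]{BLM}}]\label{fact:cone}
Let $\cK\ne\{\vzero\}$ be a closed convex cone in $\R^d$. Then
\[
\eta^2(\cK)+\eta^2(\cK^\circ)=d,\qquad
\eta^2(\cK^\circ)-1\le\omega^2(\cK\cap\S^{d-1})\le\eta^2(\cK^\circ),\qquad
\zeta^2(\cK)\ge\eta^2(\cK)-1 .
\]
If $\cK$ is a subspace, then $\eta^2(\cK^\circ)=\dim\cK$.
\end{fact}

\end{document}
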